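\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Intersections of $K$-spectral sets and a Cousin problem for bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-standing question in operator theory asks whether the intersection of two $K$-spectral sets of a Hilbert space operator is $K'$-spectral for some $K'$. This is known for discs, and for sets whose boundaries are disjoint, or are regular and cross transversally. We show that the answer is positive for all compact sets with finitely many holes, with a constant depending only on $K$ and on the number of holes. We also show that it is negative in general, even for a compact operator and for $K$ arbitrarily close to $1$. The positive result comes from a Cousin problem for bounded holomorphic functions in which sums are replaced by sums of products. Finally, we prove that the intersection of a $K$-spectral disc with an arbitrary $K$-spectral set is $7K^2$-spectral.
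\end{abstract}

\section{Introduction}

\subsection{Problem setting}

Let $T$ be a bounded operator on a complex Hilbert space. A compact set $X\subset\C$ containing the spectrum $\sigma(T)$ is called \emph{$K$-spectral} for $T$ if
\begin{equation}\label{KS}\tag{KS}
\|f(T)\|\le K\sup_{z\in X}|f(z)|
\end{equation}
for every rational function $f$ with poles off $X$. It is \emph{completely $K$-spectral} if \eqref{KS} holds for square matrices of such functions, of any size, $|\cdot|$ being then the operator norm. When $K=1$ one speaks of a \emph{spectral} set. By Runge's theorem, \eqref{KS} extends to the functions holomorphic near $X$, with $f(T)$ given by the Riesz--Dunford calculus. Von Neumann's inequality says that the closed unit disc is spectral for every contraction, and the closed numerical range of any operator is $(1+\sqrt2)$-spectral \cite{CP}.

A smaller set gives a better estimate, so one would like to intersect the sets that are available. The intersection of two spectral sets need not be spectral. We are concerned with the question in which the constant is allowed to grow.
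\begin{quote}
{\bf (Q)} \emph{If $X_1$ and $X_2$ are $K$-spectral for $T$, is $X_1\cap X_2$ a $K'$-spectral set for $T$, for some $K'<\infty$?}
\end{quote}
It is recorded as open by Badea, Beckermann and Crouzeix \cite{BBC}; see also the survey \cite{BB}.

\subsection{Notations}

We write $\Ch$ for the Riemann sphere, $D(a,r)$ for open discs, $\D=D(0,1)$ and $\T=\partial\D$. The \emph{holes} of a compact set $X$ are the components of $\Ch\setminus X$, including the unbounded one. A \emph{continuum} is a compact connected set with more than one point. The components of its complement are conformally equivalent to $\D$. For an open set $\Omega$, connected or not, $H^\infty(\Omega)$ is the space of bounded holomorphic functions on $\Omega$.

The Cauchy transform of a bounded compactly supported function $v$ is
$$
\Cau[v](z)=\frac1\pi\int_\C\frac{v(\zeta)}{z-\zeta}\,dA(\zeta).
$$
It is continuous, it solves $\db\,\Cau[v]=v$ in the sense of distributions, and
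\begin{equation}\label{cauchy}
\|\Cau[v]\|_\infty\le 2\|v\|_\infty\area(\{v\ne0\})^{1/2}.
\end{equation}

Let $\varrho(z,w)=|z-w|/|1-\bar wz|$ on $\D$, and let $\Omega$ be the complement of a continuum. If $\phi$ maps $\D$ conformally onto a component of $\Omega$, the Green function is $g_\Omega(\phi(z),\phi(w))=-\log\varrho(z,w)$. We extend it by $0$ in the first variable to the rest of $\Ch$. It is continuous off its pole and increases with $\Omega$. We will use that
\begin{equation}\label{green}
\tfrac12\min(g_\D,1)\le 1-\varrho^2\le 2\min(g_\D,1).
\end{equation}
The letters $C,c$ denote positive absolute constants, and $C_n,c_n$ positive constants depending only on $n$. Their values may change from line to line.

\subsection{Scientific context}

The model case is the annulus, seen as the intersection of two discs of the sphere. Shields \cite{Sh} treated it by splitting the Laurent series, with a constant that blows up as the annulus gets thin. Douglas and Paulsen \cite{DP} answered (Q) positively when the boundaries of the two sets do not meet. Stampfli \cite{St} and Lewis \cite{Le} considered the case where one set is a neighborhood of the spectrum. Badea, Beckermann and Crouzeix \cite{BBC} then proved that the intersection of $n$ spectral discs of the sphere is completely $\bigl(n+n(n-1)/\sqrt3\bigr)$-spectral, whatever their positions. Related estimates involving the numerical range are given in \cite{CG}.

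For more general shapes with intersecting boundaries, the strongest result we know of is due to Dritschel, Est\'evez and Yakubovich \cite{DEY}. It requires regular boundaries meeting transversally, and its constant depends on the geometry. It relies on the separation of singularities
\begin{equation}\label{additive}
H^\infty(\Omega_1\cap\Omega_2)=H^\infty(\Omega_1)+H^\infty(\Omega_2),
\end{equation}
studied by Havin, Nersessian and Ortega-Cerd\`a \cite{HN,HNO}. These authors also showed that \eqref{additive} can fail when the boundaries are tangent, so this identity alone cannot answer (Q).

Our starting point is the way Orsoni \cite{Or} approaches the Bergman space analogue of \eqref{additive} in his work on the reachable states of the heat equation (see also \cite{HO}). He views it as a first Cousin problem: the function is cut by a partition of unity, and the pieces are made holomorphic by solving a $\db$-equation with estimates on $\Omega_1\cup\Omega_2$. We keep this scheme with two changes. We solve the $\db$-equation \emph{separately} on $\Omega_1$ and on $\Omega_2$, and observe that the two solutions differ by a sum of products, which is harmless on a Hilbert space. We also let harmonic measure choose the partition of unity, and this removes every regularity assumption.

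\subsection{Main results}

Our first theorem answers (Q) for finitely connected sets.

\begin{thm}\label{thmA}
Let $X_1,\dots,X_m$ be $K$-spectral sets for $T$, having $n<\infty$ holes in total. Then $X_1\cap\dots\cap X_m$ is $C_nK^3$-spectral for $T$. The same holds for completely $K$-spectral sets.
\end{thm}

The sets may be disconnected or have empty interior. Their boundaries may be non-rectifiable and may meet in any way. The theorem follows from a substitute for \eqref{additive} which is always valid.

\begin{thm}\label{thmB}
Let $E_1,\dots,E_n\subset\Ch$ be continua, $\Omega_k=\Ch\setminus E_k$, and $G=\Omega_1\cap\dots\cap\Omega_n\ne\emptyset$. Every $f\in H^\infty(G)$ can be written on $G$ as
\begin{equation}\label{decomp}
f=\sum_{k,l=1}^n\ \sum_{j\in J_{kl}}\alpha_j^2\,h_j,
\end{equation}
where the $J_{kl}$ are disjoint countable sets and, for $j\in J_{kl}$,
$$
\alpha_j\in H^\infty(\Omega_k),\qquad \sum_{j\in J_{kl}}|\alpha_j|\le1\ \text{on }\Omega_k,\qquad h_j\in H^\infty(\Omega_l),\qquad \|h_j\|_\infty\le C_n\|f\|_\infty .
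$$
The same holds for matrix-valued $f$, with scalar $\alpha_j$ and matrix-valued $h_j$.
\end{thm}

Besides the Cousin scheme, the proof uses Vitushkin's localization, a stopping time argument in the spirit of Carleson's corona construction, and the peak functions of Jones.

The next result shows that (Q) has a negative answer in general. Its proof also shows that the constant in Theorem \ref{thmA} must depend on $n$.

\begin{thm}\label{thmC}
For every $K>1$ there are a compact operator $T$ and two compact sets $X_1,X_2$, both completely $K$-spectral for $T$, such that $X_1\cap X_2$ is not $K'$-spectral for $T$ for any $K'<\infty$.
\end{thm}

The example is explicit. It was suggested by Pisier's principle \cite{Pi} that estimates of this kind correspond to factorizations of bounded length, of which \eqref{decomp} is an instance.

Both sets in the example have infinitely many holes. When one set is a disc, a matrix Cousin problem allows the other to be arbitrary.

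\begin{thm}\label{thmD}
If a closed disc $X_1$ is $K_1$-spectral for $T$ and a compact set $X_2$ is $K_2$-spectral for $T$, then $X_1\cap X_2$ is $7K_1K_2$-spectral for $T$.
\end{thm}

Let us record two consequences for similarity problems.

\begin{cor}\label{cor}
In the situation of Theorem \ref{thmA}, let $X=X_1\cap\dots\cap X_m$.
\begin{enumerate}
\item If $K=1$, there is an invertible $S$ with $\|S\|\,\|S^{-1}\|\le C_n$ such that $STS^{-1}$ has a normal rational dilation with spectrum in $\partial X$.
\item If $X$ has empty interior, then $T$ is similar to a normal operator.
\end{enumerate}
\end{cor}

Section \ref{sec2} derives Theorem \ref{thmA} and the corollary from Theorem \ref{thmB}. Theorems \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, which are independent of each other.

\section{Sums of products and functional calculus}\label{sec2}

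The Hilbert space structure enters only through the following classical averaging argument, familiar from the joint $H^\infty$-calculus (see \cite{KW}).

\begin{lemma}\label{signs}
Let $A_j,B_j$ be finitely many operators. Assume that $\|B_j\|\le M$ for all $j$, and that $\|\sum_j\pm A_j\|\le K$ for all choices of signs. Then $\|\sum_jA_jB_jA_j\|\le K^2M$.
\end{lemma}

\begin{proof}
Averaging over the signs gives $\sum_j\|A_jx\|^2\le K^2\|x\|^2$ and $\sum_j\|A_j^*y\|^2\le K^2\|y\|^2$. Apply the Cauchy--Schwarz inequality to $\sum_j\langle B_jA_jx,A_j^*y\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $O_1,\dots,O_n$ be the list of all the holes, so that $X=\bigcap_iX_i$ is the complement of $\bigcup_kO_k$. Let $f$ be rational with $|f|<1$ on $X$. The compact set $\{z\in\Ch:|f(z)|\ge1\}$, which includes the poles, lies in $\bigcup_kO_k$. Each $O_k$ is an increasing union of relatively compact subdomains, so this set is covered by continua $E_k\subset O_k$.

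With the notation of Theorem \ref{thmB}, we have $\sigma(T)\subset G$ and $|f|<1$ on $G$. Each $\Omega_k$ is a neighborhood of one of the $X_i$, hence
\begin{equation}\label{calc}
\|h(T)\|\le K\|h\|_\infty,\qquad h\in H^\infty(\Omega_k).
\end{equation}
The partial sums of \eqref{decomp} are uniformly bounded and converge pointwise. They therefore converge locally uniformly on $G$, and we may substitute $T$ term by term. For fixed $k,l$, \eqref{calc} allows us to apply Lemma \ref{signs} with $A_j=\alpha_j(T)$, $B_j=h_j(T)$ and $M=C_nK$. These operators commute, so $\|f(T)\|\le n^2C_nK^3$. In the matrix case, take $A_j=\alpha_j(T)\otimes I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the Berger--Foias--Lebow theorem, a spectral set with connected complement is completely spectral \cite[Chap.~4]{Pa}. Apply this to $\Ch\setminus O_k$, after a M\"obius map sending a point of $O_k$ to $\infty$. If $K=1$, we see that \eqref{calc} holds for matrix-valued $h$, and the proof above shows that $X$ is completely $C_n$-spectral. By the theorems of Paulsen and Arveson \cite[Chap.~7 and 9]{Pa}, this property is equivalent to the first assertion.

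The set $X$ has at most $n$ holes. If its interior is empty, rational functions are dense in $C(X)$ by Mergelyan's theorem \cite[Chap.~II]{Gam}. So $f\mapsto f(T)$ extends to a bounded unital homomorphism on $C(X)$. Such a homomorphism is similar to a $*$-homomorphism \cite[Chap.~9]{Pa}, which gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec3}

The argument is the same for scalar and matrix functions. Say that a function on $G$ is \emph{decomposable with constant $M$} if it has the form \eqref{decomp} with $\|h_j\|_\infty\le M$. Any $h\in H^\infty(\Omega_l)$ is decomposable with constant $\|h\|_\infty$: take a single term with $\alpha=1$. A sum of $N$ functions decomposable with constant $M$ is decomposable with constant $N^2M$: divide all the $\alpha_j$ by $N$.

The statement is M\"obius invariant. We may thus assume that $\infty\in G$ and, after relabeling and dilating, that
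$$
1=\diam E_1\le\diam E_k,\qquad 1\le k\le n.
$$
Let $\|f\|_\infty\le1$, and extend $f$ by $0$ outside $G$. For $\psi\in C_c^\infty(\C)$, Vitushkin's localization of $f$ (see \cite[Chap.~VIII]{Gam}) is
$$
f_\psi=\psi f-\Cau[f\db\psi].
$$
Most of the section is spent on the following local statement.

\begin{prop}\label{local}
There is $r\in(0,1/6)$, depending only on $n$, with the following property. If $a\in E_1$ and $\psi\in C_c^\infty(D(a,r))$, then $f_\psi$ is decomposable with constant $C_n\|\psi\|_{C^1}$.
\end{prop}

\paragraph{Decomposition of the boundary.}
Fix $a\in E_1$ and put
$$
E_0=\Ch\setminus D(a,1/3),\qquad W=G\cap D(a,1/3)=\Ch\setminus(E_0\cup\dots\cup E_n).
$$
Each $E_k$ has diameter at least $1$ and so meets $E_0$. Thus the complement of $W$ is a continuum. For $z\in W$ and $0\le k\le n$, let $\omega_k(z)$ be the harmonic measure at $z$ of $E_k\setminus\bigcup_{l<k}E_l$, in the component of $W$ containing $z$. The functions $\omega_k$ are harmonic and nonnegative, and their sum is $1$. We call the indices $0,\dots,n$ \emph{colors}. The proof has three steps.

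\medskip\noindent
\underline{\bf Step 1:} We construct a partition of unity on $W$ whose gradient lives on a sparse family of hyperbolic discs.

\begin{lemma}\label{partition}
There are smooth functions $\chi_0,\dots,\chi_n:W\to[0,1]$ with sum $1$, a countable set $J$, and for each $j\in J$ a point $z_j\in W$, two distinct colors $k_j^+,k_j^-$ and a function $\sigma_j\in C_c^\infty(W)$, with the properties below. Here $J_k$ is the set of $j$ such that $k\in\{k_j^+,k_j^-\}$, and $B_j=\{z:g_W(z,z_j)\ge t_0\}$ for an absolute constant $t_0\in(0,1]$.
\begin{enumerate}
\item The supports of the $\sigma_j$ form a locally finite family in $W$, and
$$\db\chi_k=\sum_{j:\,k_j^+=k}\sigma_j-\sum_{j:\,k_j^-=k}\sigma_j.$$
\item $\supp\sigma_j\subset B_j$ and $\|\sigma_j\|_\infty\area(B_j)^{1/2}\le C$.
\item $\omega_k\ge c_n$ on the set $S_k=\{\chi_k\ne0\}\cup\bigcup_{j\in J_k}B_j$.
\item $\sum_{j\in J}\min(g_W(z,z_j),1)\le C_n$ for all $z\in W$.
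\end{enumerate}
\end{lemma}

\begin{proof}
We may treat each component of $W$ separately. Let $\phi$ map $\D$ conformally onto a component. Then $\omega_k\circ\phi$ is the Poisson integral of a function $u_k\ge0$ on $\T$, and $\sum_ku_k=1$ almost everywhere.

For a half-open dyadic arc $I\subset\T$, let $|I|$ be its normalized length, $\xi_I$ its midpoint, and $w_I=(1-|I|)\xi_I$ (so $w_\T=0$). Two dyadic arcs are \emph{neighbors} if their closures meet and their generations differ by at most one. An arc has boundedly many neighbors, and the corresponding points $w_I$ are at bounded hyperbolic distance from each other. Smoothing the Whitney boxes $\{t\xi:\xi\in I,\ |I|/2<1-t\le|I|\}$ gives a smooth, locally finite partition of unity $(\theta_I)$ on $\D$ with
$$
0\le\theta_I\le1,\qquad|\nabla\theta_I|\le C/|I|,\qquad\supp\theta_I\subset\Delta_I:=\{w:g_\D(w,w_I)\ge t_0\},
$$
and such that the supports of $\theta_I$ and $\theta_{I'}$ meet only if $I,I'$ are neighbors.

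Put $N=n+1$ and let $m_k(I)$ be the mean of $u_k$ on $I$. We color the arcs from the top down. The arc $\T$ is a \emph{stopping arc}, and it receives a color $k$ with $m_k(\T)\ge1/N$. An arc $I$ whose parent has color $k$ keeps this color if $m_k(I)\ge1/(2N)$. Otherwise $I$ is a stopping arc, and it receives a color $l$ with $m_l(I)\ge1/N$. The Poisson kernel of $w_I$ is at least $c/|I|$ on $I$, so
\begin{equation}\label{color}
\omega_k(\phi(w_I))\ge c/N\qquad\text{if $I$ has color $k$}.
\end{equation}

Let $\Theta_I=\theta_I\circ\phi^{-1}$, and let $\chi_k$ be the sum of the $\Theta_I$ over the arcs of color $k$. Let $J$ be the set of pairs $j=(I,I')$ of neighbors such that the color $k_j^+$ of $I$ is smaller than the color $k_j^-$ of $I'$. Put
$$
z_j=\phi(w_I),\qquad\sigma_j=\Theta_{I'}\db\Theta_I-\Theta_I\db\Theta_{I'},
$$
so that $B_j=\phi(\Delta_I)$. We have $\db\Theta_I=\sum_{I'}(\Theta_{I'}\db\Theta_I-\Theta_I\db\Theta_{I'})$. When this is summed over the arcs $I$ of color $k$, the terms in which $I'$ also has color $k$ cancel. This proves 1. By Koebe's distortion theorem, $|\phi'|$ is comparable to $|\phi'(w_I)|$ on $\Delta_I$, which gives 2. Property 3 follows from \eqref{color} and Harnack's inequality.

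To prove 4, let $S$ be a stopping arc of color $k$. The mean of the nonnegative function $1-u_k$ is at most $1-1/N$ on $S$, and at least $1-1/(2N)$ on each maximal stopping arc $S'\subsetneq S$. So these arcs $S'$ have total length at most $(1-1/(2N))|S|$. By iteration, the stopping arcs contained in any dyadic arc $L$ have total length at most $2N|L|$.

For a dyadic arc $S$, let $\mathcal N(S)$ be the set of arcs $I$ having a neighbor $I'$ such that exactly one of $I,I'$ lies in $S$. If $I\in\mathcal N(S)$, then $|I|\le2|S|$ and $\bar I$ contains an endpoint of $S$. There are at most four such arcs in each generation, so $\sum_{I\in\mathcal N(S)}|I|\le16|S|$.

Now let $(I,I')\in J$ with $I\subset L$. If $I'\not\subset L$, then $I\in\mathcal N(L)$. Suppose that $I'\subset L$. An arc has the color of the smallest stopping arc containing it. Hence some stopping arc $S$ contains exactly one of $I,I'$, and then $S\subset L$ and $I\in\mathcal N(S)$. Altogether,
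$$
\sum_{(I,I')\in J,\ I\subset L}|I|\le C(1+2N)|L|.
$$
In other words, $\sum_{(I,I')\in J}(1-|w_I|^2)\delta_{w_I}$ is a Carleson measure with constant $C_n$. By the conformally invariant form of the Carleson condition \cite[Chap.~VI, Lemma 3.3]{Ga},
$$
\sum_{(I,I')\in J}\bigl(1-\varrho(w,w_I)^2\bigr)=\sum_{(I,I')\in J}\frac{(1-|w|^2)(1-|w_I|^2)}{|1-\bar ww_I|^2}\le C_n,\qquad w\in\D.
$$
With \eqref{green}, this is 4.
\end{proof}

To locate the sets $S_k$ we need a standard consequence of Beurling's projection theorem \cite[Chap.~III, \S9]{GM}.

\begin{thm}[Beurling]
If $U\subsetneq\C$ is a simply connected domain, $z\in U$ and $R>0$, the harmonic measure of $\partial U\setminus D(z,R)$ at $z$ is at most $C(\dist(z,\partial U)/R)^{1/2}$.
\end{thm}

Taking $R=\dist(z,E_k)$ and using property 3, we obtain
$$
\dist(z,E_k)\le C_n\dist(z,\C\setminus W),\qquad z\in S_k.
$$
This has two consequences. First,
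\begin{equation}\label{away}
\text{for $k\ge1$, each point of $\Omega_k\setminus W$ has a neighborhood disjoint from $S_k$.}
\end{equation}
Second, if $r<1/6$ and $z\in W\cap D(a,r)$, then $\dist(z,\C\setminus W)\le r$ and $\dist(z,E_0)\ge1/6$. So we can fix $r$, depending only on $n$, such that
\begin{equation}\label{nozero}
S_0\cap D(a,r)=\emptyset.
\end{equation}

\medskip\noindent
\underline{\bf Step 2:} We show that the points of color $k$ remain sparse in the larger set $\Omega_k$, and we attach peak functions to them.

\begin{lemma}\label{transfer}
For $1\le k\le n$ and $z\in\Omega_k$, we have $\sum_{j\in J_k}\min(g_{\Omega_k}(z,z_j),1)\le C_n$.
\end{lemma}

\begin{proof}
It suffices to bound finite subsums, so let $j$ range over a finite subset of $J_k$. Put
$$
p_j=g_{\Omega_k}(\cdot,z_j)-\bigl(g_W(\cdot,z_j)-1\bigr)^+ .
$$
The poles cancel, so $p_j$ is continuous on $\Ch$. It vanishes on $E_k$ and is harmonic on $\Omega_k\setminus B_j$. Since $g_W\le g_{\Omega_k}$, we also have $p_j\ge\min(g_{\Omega_k}(\cdot,z_j),1)$.

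By the maximum principle, $P=\sum_jp_j$ attains its maximum $\Lambda$ at a point $z^*\in\bigcup_jB_j$. The function
$$
P-\sum_j\min(g_W(\cdot,z_j),1)=\sum_j\bigl(g_{\Omega_k}(\cdot,z_j)-g_W(\cdot,z_j)\bigr)
$$
is harmonic in $W$ and continuous on $\overline W$. On $\partial W$ it is at most $\Lambda$, and it vanishes on $E_k$. It is therefore at most $\Lambda(1-\omega_k)$ in $W$. At $z^*$, properties 3 and 4 give $\Lambda\le C_n+(1-c_n)\Lambda$, and the lemma follows.
\end{proof}

\begin{lemma}\label{peak}
For $1\le k\le n$ there are functions $\alpha_{j,k}\in H^\infty(\Omega_k)$, $j\in J_k$, such that $\sum_{j\in J_k}|\alpha_{j,k}|\le1$ on $\Omega_k$ and $|\alpha_{j,k}|\ge c_n$ on $B_j$.
\end{lemma}

\begin{proof}
We use the formula of Jones \cite{Jo}. We work in one component of $\Omega_k$ and extend the functions by $0$ to the others. Map this component onto $\D$, and let $w_j$ be the images of the points $z_j$, $j\in J_k$, that it contains. By Lemma \ref{transfer} and \eqref{green}, $\sum_i(1-\varrho(w,w_i)^2)\le C_n$ for all $w\in\D$. In particular $\sum_i(1-|w_i|^2)<\infty$, and we can number the points so that $|w_1|\le|w_2|\le\cdots$. Put
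$$
\varphi_i(w)=(1-|w_i|^2)\frac{1+\bar w_iw}{1-\bar w_iw},\qquad
\alpha_j(w)=\Bigl(\frac{1-|w_j|^2}{1-\bar w_jw}\Bigr)^2\exp\Bigl(-\sum_{i\ge j}\varphi_i(w)\Bigr).
$$
The real part of $\varphi_i(w)$ is
$$
t_i=\frac{(1-|w_i|^2)(1-|w_i|^2|w|^2)}{|1-\bar w_iw|^2}\ge\Bigl|\frac{1-|w_i|^2}{1-\bar w_iw}\Bigr|^2 .
$$
Hence $\sum_j|\alpha_j|\le\sum_jt_j\exp(-\sum_{i\ge j}t_i)\le\int_0^\infty e^{-s}ds=1$. At $w=w_j$ and for $i\ge j$, we have $t_i\le2(1-\varrho(w_i,w_j)^2)$, so $-\log|\alpha_j(w_j)|\le C_n$. After transfer back to $\Omega_k$, the function $-\log|\alpha_j|$ is nonnegative and harmonic on the component of $W$ containing $z_j$. Harnack's inequality bounds it by $C_n$ on $B_j$.
\end{proof}

\medskip\noindent
\underline{\bf Step 3:} We solve one $\db$-equation on each $\Omega_k$ and compare the solutions.

\begin{proof}[Proof of Proposition \ref{local}]
Assume $\|\psi\|_{C^1}\le1$ and put $\mu_j=\psi f\sigma_j$. By \eqref{nozero}, $\mu_j=0$ for $j\in J_0$, and we discard these indices. For $1\le k\le n$, define on $\Omega_k$
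$$
v_k=\sum_{j:\,k_j^+=k}\alpha_{j,k}^2\,\Cau\Bigl[\frac{\mu_j}{\alpha_{j,k}^2}\Bigr]-\sum_{j:\,k_j^-=k}\alpha_{j,k}^2\,\Cau\Bigl[\frac{\mu_j}{\alpha_{j,k}^2}\Bigr],
$$
the quotients being $0$ off $B_j$. By \eqref{cauchy}, property 2 and Lemma \ref{peak}, these Cauchy transforms are bounded by $C_n$. So the series converge boundedly and $|v_k|\le C_n$.

Extend $\chi_k$ by $0$ outside $W$. By \eqref{away}, the function $\chi_kf$ is smooth on $\Omega_k$, and the supports of the $\sigma_j$, $j\in J_k$, are locally finite in $\Omega_k$. Property 1 then gives $\db v_k=\psi f\db\chi_k$ on $\Omega_k$. Consequently
$$
F_k=\psi\chi_kf-\Cau[\chi_kf\db\psi]-v_k
$$
belongs to $H^\infty(\Omega_k)$, with norm at most $C_n$. By \eqref{nozero}, $\sum_{k\ge1}\chi_kf=f$ on $D(a,r)$. Hence
$$
f_\psi=\sum_{k=1}^nF_k+\sum_{k=1}^nv_k\qquad\text{on }G.
$$

It remains to decompose $\sum_kv_k$. Each index $j$ appears twice in this sum. Write $\mu=\mu_j$, $\alpha=\alpha_{j,k_j^+}$ and $\beta=\alpha_{j,k_j^-}$. The contribution of $j$ is
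$$
\alpha^2\Cau\Bigl[\frac\mu{\alpha^2}\Bigr]-\beta^2\Cau\Bigl[\frac\mu{\beta^2}\Bigr]=\alpha^2p-\beta^2q,
$$
where
$$
p=\Cau\Bigl[\frac\mu{\alpha^2}\Bigr]-\beta^2\Cau\Bigl[\frac\mu{\alpha^2\beta^2}\Bigr],\qquad
q=\Cau\Bigl[\frac\mu{\beta^2}\Bigr]-\alpha^2\Cau\Bigl[\frac\mu{\alpha^2\beta^2}\Bigr].
$$
The function $p$ is defined on the whole of $\Omega_{k_j^-}$, where $\db p=\mu/\alpha^2-\mu/\alpha^2=0$ and $|p|\le C_n$. In the same way, $q$ is holomorphic and bounded by $C_n$ on $\Omega_{k_j^+}$. Grouping the indices according to their pair of colors and using Lemma \ref{peak}, we see that $\sum_kv_k$ is decomposable with constant $C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We argue by induction on $n$, the case $n=1$ being trivial. Since $\diam E_1=1$, there are at most $C_n$ functions $\psi_i$ as in Proposition \ref{local}, with $\|\psi_i\|_{C^1}\le C_n$, whose sum $\Psi$ equals $1$ near $E_1$. Each $f_{\psi_i}$ is decomposable with constant $C_n$. The remainder
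$$
f-\sum_if_{\psi_i}=(1-\Psi)f+\Cau[f\db\Psi]
$$
is bounded by $C_n$, and it is holomorphic both on $G$ and near $E_1$. So it belongs to $H^\infty(\Omega_2\cap\dots\cap\Omega_n)$, and the induction hypothesis applies to it.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec4}

We first build matrices. They act on a finite probability space with a long filtration. Multiplication by a function coming from either set will move a vector by at most two steps of the filtration, up to a small error. A function on the intersection will cross the whole filtration at once.

\paragraph{Configurations.}
For a compact set $\Gamma\subset\C$, let $\mathcal B(\Gamma)$ be the set of holomorphic maps from $\Ch\setminus\Gamma$ to the closed unit ball of a finite-dimensional Hilbert space. Fix $\varepsilon>0$. A \emph{configuration of depth $d$} consists of:
\begin{itemize}
\item finitely many pairwise disjoint circles, the unions of whose closed upper and lower halves are denoted by $\Gamma_1$ and $\Gamma_2$;
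\item a finite set $V\subset\C\setminus(\Gamma_1\cup\Gamma_2)$, with a probability measure $\mu$ charging every point;
\item partitions $\mathcal P_0=\{V\},\mathcal P_1,\dots,\mathcal P_d$ of $V$, each refining the previous one.
\end{itemize}
Let $\Pi_m$ be the conditional expectation with respect to $\mathcal P_m$. Off the circles, let $f(z)=(-1)^{N(z)}$, where $N(z)$ is the number of circles surrounding $z$. We require:
\begin{enumerate}
\item[(A)] $\Pi_df=0$.
\item[(B)] If $0\le m<d$, $i\in\{1,2\}$ and $i\equiv d-m\pmod2$, then
$$
\int_P|a-\Pi_{m+1}a|^2\,d\mu<\varepsilon^2\mu(P)\qquad\text{for all }P\in\mathcal P_m,\ a\in\mathcal B(\Gamma_i).
$$
\end{enumerate}
In (B) we may project $a$ onto the span of $a(V)$. So it is enough to consider maps into a fixed space of dimension $\#V$, and Montel's theorem is available.

\medskip\noindent
\underline{\bf Step 1:} We construct configurations of arbitrary depth.

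\begin{lemma}\label{config}
For every $\varepsilon>0$ and $d\ge0$ there is a configuration of depth $d$.
\end{lemma}

\begin{proof}
For $d=0$, take the unit circle and $V=\{0,2\}$ with equal masses. Suppose a configuration of depth $d$ is given. Let $F=\Gamma_1\cup\Gamma_2\cup V$, let $\iota\in\{1,2\}$ have the parity of $d+1$, and write $\Var(a)=\int|a-\Pi_0a|^2d\mu$.

The set $\Gamma_\iota$ is a finite union of disjoint arcs, so its complement is connected. Choose a smoothly bounded domain $U\supset V\cup\{\infty\}$ whose closure misses $\Gamma_\iota$, and let $\nu$ be its harmonic measure at $\infty$. By subharmonicity and Harnack's inequality, there is $\kappa>0$ such that, for all $a\in\mathcal B(\Gamma_\iota)$,
$$
\kappa\Var(a)\le\kappa\max_V|a-a(\infty)|^2\le\int|a-a(\infty)|^2d\nu=\int|a|^2d\nu-|a(\infty)|^2 .
$$
Fix an integer $L>2/(\kappa\varepsilon^2)$. The family $\mathcal B(\Gamma_\iota)$ is equicontinuous near $\partial U$, and $F$ is nowhere dense. Discretizing $\nu$, we therefore find finitely many distinct points $w_s\in\C\setminus F$, and weights $\nu_s>0$ with sum $1$, such that
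\begin{equation}\label{onestep}
\kappa\Var(a)\le\sum_s\nu_s|a(w_s)|^2-|a(\infty)|^2+\frac1L,\qquad a\in\mathcal B(\Gamma_\iota).
\end{equation}

For small $r>0$, put $\tau_s(z)=w_s+rz$. For a word $\mathbf s=s_1\dots s_k$ of length $0\le k<L$, put $\tau_{\mathbf s}=\tau_{s_1}\circ\dots\circ\tau_{s_k}$ and $\nu_{\mathbf s}=\nu_{s_1}\cdots\nu_{s_k}$. Note that $\sum_{\mathbf s}\nu_{\mathbf s}=L$. The new configuration is the union of the images of the old one under all the $\tau_{\mathbf s}$. Thus $\Gamma_i'=\bigcup_{\mathbf s}\tau_{\mathbf s}(\Gamma_i)$, $V'=\bigcup_{\mathbf s}\tau_{\mathbf s}(V)$, and
$$
\mu'=\frac1L\sum_{\mathbf s}\nu_{\mathbf s}(\tau_{\mathbf s})_*\mu,\qquad\mathcal P_0'=\{V'\},\qquad\mathcal P'_{m+1}=\{\tau_{\mathbf s}(P)\}_{\mathbf s,\,P\in\mathcal P_m}.
$$

Let us describe the other copies as seen from a given one. Choose $R$ such that $F$ and the $w_s$ lie in $D(0,R/2)$. Choose $0<\eta<R/2$ such that each $w_s$ is at distance at least $3\eta$ from $F$ and from the other $w_t$. Let $r<\eta/(2R)$. For $\mathbf t\ne\mathbf s$ we have
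\begin{equation}\label{others}
\tau_{\mathbf s}^{-1}\tau_{\mathbf t}(F)\subset\bigcup_sD(w_s,rR)\ \cup\ \{|z|\ge2\eta/r\}.
\end{equation}
Indeed, if $\mathbf t$ extends $\mathbf s$, this set lies in one of the small discs. Otherwise, remove the longest common prefix of the two words. Then $\mathbf s$ is not empty, $\tau_{\mathbf s}(0)$ is at distance at least $2\eta$ from $\tau_{\mathbf t}(F)$, and $\tau_{\mathbf s}^{-1}$ multiplies distances by at least $1/r$.

By \eqref{others} the copies are disjoint, and a circle of another copy surrounds either all of $\tau_{\mathbf s}(V)$ or none of it. So the new function $f'$ satisfies $f'\circ\tau_{\mathbf s}=\pm f$ on $V$, and (A) holds.

Suppose that (B) fails for a sequence $r\to0$. Passing to a subsequence, we may assume that it fails for the same $i$, $m$ and atom, with maps $a_r\in\mathcal B(\Gamma_i')$ into a fixed space. By \eqref{others} and Montel's theorem, we may also assume that each $a_r\circ\tau_{\mathbf s}$ converges locally uniformly on $\C\setminus(\Gamma_i\cup\{w_s\}_s)$. The limit $a^{\mathbf s}$ is bounded, so its isolated singularities are removable and $a^{\mathbf s}\in\mathcal B(\Gamma_i)$. If $m\ge1$, the atom is some $\tau_{\mathbf s}(P)$, and $a^{\mathbf s}$ violates (B) in the old configuration. Hence $m=0$, $i=\iota$, and
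\begin{equation}\label{fail}
\frac1L\sum_{\mathbf s}\nu_{\mathbf s}\Var(a^{\mathbf s})\ge\varepsilon^2 .
\end{equation}

The map $a_r\circ\tau_{\mathbf s}$ is holomorphic in the annulus $rR<|z-w_s|<2\eta$. Its means on the circles $|z-w_s|=\eta$ and $|z-w_s|=2rR$ are therefore equal. In the limit we get
$$
a^{\mathbf s}(w_s)=a^{\mathbf ss}(\infty)
$$
whenever the word $\mathbf ss$ has length less than $L$. Apply \eqref{onestep} to $a^{\mathbf s}$, multiply by $\nu_{\mathbf s}$ and sum over $\mathbf s$. The right-hand side telescopes, and we obtain $\kappa\sum_{\mathbf s}\nu_{\mathbf s}\Var(a^{\mathbf s})\le2$. This contradicts \eqref{fail} and the choice of $L$.
\end{proof}

\medskip\noindent
\underline{\bf Step 2:} We weight the filtration and take a direct sum.

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $\lambda>1$ with $\lambda^2<K$. Given $d\ge2$, choose $\varepsilon>0$ with $\lambda^2+\varepsilon\lambda^{d+1}\le K$, and take a configuration of depth $d$. Let
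$$
Y_i=\{z\in\Ch:\dist(z,\Gamma_i)\ge\delta\}.
$$
For small $\delta>0$, the set $V$ lies in the interior of $Y_1\cap Y_2$, and (B) holds for all maps holomorphic and bounded by $1$ in the interior of $Y_i$. Otherwise Montel's theorem would produce, as $\delta\to0$, an element of $\mathcal B(\Gamma_i)$ violating (B). Fix such a $\delta$.

Put $Q_m=I-\Pi_m$ for $0\le m\le d$, and $Q_m=I$ for $m<0$. Let $H_d$ be the space of functions on $V$ with the Hilbert norm
$$
\|u\|_*^2=\sum_{m=-\infty}^d\lambda^{2m}\|Q_mu\|^2,
$$
where $\|\cdot\|$ is the norm of $L^2(\mu)$. The same formula for $\C^p$-valued $u$ gives the norm of $H_d\otimes\C^p$. With $\gamma^2=\sum_{m<0}\lambda^{2m}$, we have $\|u\|_*\ge\gamma\|u\|$ and $\sum_{m\le d}\lambda^{2m}=\lambda^{2d+2}\gamma^2$. By (A),
\begin{equation}\label{large}
\|1\|_*=\gamma,\qquad\|f\|_*=\lambda^{d+1}\gamma .
\end{equation}

Let $A$ be a $p\times p$ matrix function, holomorphic near $Y_i$, with $|A|\le1$ on $Y_i$. We claim that
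\begin{equation}\label{shift}
\|Q_{m+2}(Au)\|\le\|Q_mu\|+\varepsilon\|u\|,\qquad m\le d-2 .
\end{equation}
This is clear for $m<0$. For $m\ge0$, choose $m'\in\{m,m+1\}$ with $i\equiv d-m'\pmod2$. On each atom of $\mathcal P_{m'}$, the function $\Pi_mu$ is a constant vector $\xi$, and (B) applies to $A\xi/|\xi|$ if $\xi\ne0$. Summing over the atoms gives
$$
\|Q_{m+2}(A\Pi_mu)\|\le\|Q_{m'+1}(A\Pi_mu)\|\le\varepsilon\|u\|.
$$
Since $\|AQ_mu\|\le\|Q_mu\|$, the claim follows. By \eqref{shift} and Minkowski's inequality,
\begin{equation}\label{small}
\|Au\|_*\le\lambda^2\|u\|_*+\varepsilon\lambda^{d+1}\gamma\|u\|\le K\|u\|_* .
\end{equation}

A point of $\Gamma_1\cap\Gamma_2$ lies outside $Y_1\cup Y_2$. So there is a M\"obius map $\Phi_d$ sending $Y_1\cup Y_2$ into $D(2^{-d},2^{-d-2})$. Let $X_{i,d}=\Phi_d(Y_i)$, and let $T_d$ be multiplication by $\Phi_d$ on $H_d$. By \eqref{small}, both $X_{i,d}$ are completely $K$-spectral for $T_d$. In particular $\|T_d\|\to0$. Put
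$$
T=\bigoplus_{d\ge2}T_d,\qquad X_i=\{0\}\cup\bigcup_{d\ge2}X_{i,d}.
$$
The operator $T$ is compact, its spectrum is $\{0\}\cup\bigcup_d\sigma(T_d)$, and both $X_i$ are completely $K$-spectral for it.

The discs $D(2^{-d},2^{-d-2})$ have disjoint closures. Let $f_d$ be equal to $f\circ\Phi_d^{-1}$ near $X_{1,d}\cap X_{2,d}$, and to $0$ near the rest of $X_1\cap X_2$. This function is locally constant, hence holomorphic, and it is bounded by $1$. By \eqref{large}, $\|f_d(T)\|\ge\lambda^{d+1}$, which tends to infinity. So $X_1\cap X_2$ is not $K'$-spectral for any $K'$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{sec5}

Here we put the function in a triangular matrix and solve a multiplicative Cousin problem. The tool is the matrix form of Szeg\H{o}'s factorization theorem \cite{WM}.

\begin{thm}[Wiener--Masani]
Let $P$ be a measurable function on $\T$ with positive definite matrix values, such that $P$ and $P^{-1}$ are bounded. Then $P=AA^*$ almost everywhere, for a matrix function $A$ such that $A$ and $A^{-1}$ are bounded and holomorphic in $\D$.
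\end{thm}

We combine it with the symmetry of $SU(2)$ familiar from nonlinear Fourier analysis \cite{Ts}.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $f$ be rational with $|f|<1$ on $X_1\cap X_2$. Choose an open disc $\Omega_1\supset X_1$ and an open set $\Omega_2\supset X_2$ such that $|f|<1$ on $\overline{\Omega_1}\cap\overline{\Omega_2}$. After an affine change of variable, $\Omega_1=\D$. Let $\varphi=f$ on $\T\cap\Omega_2$ and $\varphi=0$ on the rest of $\T$. Put
$$
M=\begin{pmatrix}1&\varphi\\0&1\end{pmatrix},\qquad\text{and factor}\qquad(M^*M)^{-1}=AA^*,\quad A=\begin{pmatrix}a_1&a_2\\b_1&b_2\end{pmatrix}.
$$
Then $MA$ is unitary almost everywhere. So $\det A$ is unimodular on $\T$ and invertible in $H^\infty(\D)$, hence constant. We normalize it to be $1$. Now $MA\in SU(2)$, which means that
$$
a_1+\varphi b_1=\bar b_2,\qquad a_2+\varphi b_2=-\bar b_1,\qquad|b_1|^2+|b_2|^2=1\qquad\text{a.e. on }\T.
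$$
In particular $\|b_i\|_\infty\le1$ and $\|a_i\|_\infty\le\sqrt2$.

Define $h_i=a_i+fb_i$ on $\Omega_2\cap\D$, and
$$
h_1(z)=\overline{b_2(1/\bar z)},\qquad h_2(z)=-\overline{b_1(1/\bar z)}\qquad\text{for }|z|>1 .
$$
These functions are bounded by $1+\sqrt2$. Their radial limits from the two sides agree almost everywhere on $\T\cap\Omega_2$, so by Morera's theorem they extend holomorphically to $\Omega_2$. Since $\det A=1$,
$$
f=a_1h_2-a_2h_1\qquad\text{on }\Omega_1\cap\Omega_2\supset\sigma(T).
$$
Therefore $\|f(T)\|\le2\sqrt2(1+\sqrt2)K_1K_2\le7K_1K_2$.
\end{proof}

\begin{rmk}
By Paulsen's similarity theorem, one of the two sets in Theorem \ref{thmC} can be made spectral, the other being $K^2$-spectral. Our results do not decide the endpoint case in which both sets are spectral and have infinitely many holes. A bound independent of the sets in that case, applied to $2\times2$ Jordan blocks, would imply Tolsa's theorem on the semiadditivity of analytic capacity \cite{To}.
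\end{rmk}

\end{document}
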